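\documentclass[12pt]{article}
\usepackage[margin=0.75in]{geometry}
\usepackage{amsfonts,amsmath,amssymb}
\usepackage{hyperref}
\allowdisplaybreaks

\newcommand{\ba}{\boldsymbol{a}}
\newcommand{\bff}{\boldsymbol{f}}
\newcommand{\bg}{\boldsymbol{g}}
\newcommand{\bj}{\boldsymbol{j}}
\newcommand{\bn}{\boldsymbol{n}}
\newcommand{\bq}{\boldsymbol{q}}
\newcommand{\bu}{\boldsymbol{u}}
\newcommand{\bv}{\boldsymbol{v}}
\newcommand{\bw}{\boldsymbol{w}}
\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\bF}{\boldsymbol{F}}
\newcommand{\divx}{\mathrm{div}_{\boldsymbol{x}}}
\newcommand{\divq}{\mathrm{div}_{\boldsymbol{q}}}
\newcommand{\nabx}{\nabla_{\boldsymbol{x}}}
\newcommand{\nabq}{\nabla_{\boldsymbol{q}}}
\newcommand{\bAA}{\mathbb{A}}
\newcommand{\bDD}{\mathbb{D}}
\newcommand{\bII}{\mathbb{I}}
\newcommand{\bSS}{\mathbb{S}}
\newcommand{\bZZ}{\mathbb{Z}}
\newcommand{\nP}{n_{\mathrm{P}}}
\newcommand{\them}{\theta_{\mathrm{min}}}
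\newcommand{\ut}{\underline{\theta}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\dd}{\,\mathrm{d}}

\newtheorem{remark}{Remark}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\numberwithin{equation}{section}

\title{Existence of global weak solutions to a nonisothermal kinetic model for incompressible dilute polymeric fluids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the Navier--Stokes--Fourier--Fokker--Planck system that describes a heat-conducting incompressible suspension of finitely extensible dumbbells. We prove that it has global-in-time weak solutions for large data. These solutions satisfy the balance of total energy with equality and the local entropy inequality without renormalization. The classical FENE potential is admitted, and the heat conductivity may behave like $1+\theta^\beta$ with any $\beta\geq0$ in two dimensions and any $\beta>1/2$ in three. Previously only weak sequential stability was known, for $\beta>5/6$ and for a class of springs that excludes the FENE potential. For springs with a singularity of order $r$, and $\beta>1/3+2/r$, we also prove existence in both dimensions with the velocity in the Leray class and with no cutoff in the temperature inequality.
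\end{abstract}

\section{Introduction}\label{sec:1}

In the kinetic theory of dilute polymers a molecule is idealized as an elastic dumbbell, and the distribution of its end-to-end vector solves a Fokker--Planck equation coupled to the equations of motion of the solvent; see Bird et al.~\cite{Bird}. At constant temperature the existence of large-data global weak solutions for finitely extensible springs is well understood. We refer to Barrett and S\"uli \cite{BS} for models with centre-of-mass diffusion and to Masmoudi \cite{Mas} for models without it. Existence results are also available for several macroscopic models of heat-conducting viscoelastic fluids \cite{BMPS,BBM,BLW}. The most recent of these, \cite{BLW}, treats Giesekus fluids in three dimensions with bounded heat conductivity and an elastic modulus that is a bounded function of the temperature.

Thermodynamically consistent kinetic models with variable temperature were formulated by \"Ottinger and Grmela \cite{OG} and by Dostal\'{\i}k et al.~\cite{DMPS}. In these models the polymeric stress and the diffusion coefficients grow with the temperature. The analysis of the incompressible version was begun by Bul\'{\i}\v{c}ek, M\'alek and S\"uli \cite{BMS}, whose paper is the closest to ours. They proved that sequences of smooth solutions, if such solutions exist, converge to a weak solution satisfying an energy inequality and a renormalized inequality for the temperature. Their theorem requires a heat conductivity of order $1+\theta^\beta$ with $\beta>5/6$, and a condition on the spring that fails for the FENE potential of Warner \cite{Warner}. They left existence open. They also pointed out that they could neither show that the entropy flux is integrable nor remove the renormalization without assuming that the temperature is bounded.

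Our aim is to prove existence for the same system and the same initial data. Theorems \ref{thm:1} and \ref{thm:2} go beyond \cite{BMS} in the following respects.
\begin{itemize}
\item Weak solutions exist, and the class of weak solutions is sequentially stable.
\item Warner's potential is allowed, for every value of its parameters.
\item The range $\beta>5/6$ becomes $\beta\geq0$ if $d=2$ and $\beta>1/2$ if $d=3$.
\item The energy balance is an equality, and the local entropy inequality holds in the sense of distributions. Under the hypotheses of \cite{BMS} our solutions are also weak solutions in the sense used there.
\item For potentials that blow up like $\mathrm{dist}(\bq,\partial D)^{-r}$, and $\beta>1/3+2/r$, existence holds in both dimensions and the renormalization can be removed.
\end{itemize}
We do not obtain the whole range $\beta\geq0$ in three dimensions; Remark \ref{rem:2} explains the obstruction.

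The proof has three main ingredients. The first is an $L^1$ estimate for the configurational gradient of the probability density (Lemma \ref{lem:1}), which holds at all temperatures above a fixed minimum and controls the stress, the elastic energy and the entropy flux. It takes the place of Hardy-type inequalities such as those of \cite{Mas}, whose weights would here depend on the temperature. The second is an approximation in which the spring is truncated at a slope that dominates the gradient of the Galerkin velocity, so that all boundary terms in configuration space have a favourable sign. The third is that compactness of the velocity only needs bounds at fixed times, outside a set of times of small measure, as in the tightness criteria of Rossi and Savar\'e \cite{RS}. The idea of combining an entropy inequality with the balance of total energy is due to Feireisl; see \cite{FN}. The formal identities, the bound on the polymer number density, the minimum principle for the temperature and the argument for vanishing traces are adapted from \cite{BMS}. The paper is outlined at the end of Section \ref{sec:2}.

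\section{The model and its balance laws}\label{sec:2}

Let $T>0$, let $\Omega\subset\mathbb{R}^d$, $d\in\{2,3\}$, be a bounded Lipschitz domain, and put $Q:=(0,T)\times\Omega$ and $D:=B(\boldsymbol{0},\sqrt b)\subset\mathbb{R}^d$. The unknowns are the velocity $\bv(t,\bx)$, the temperature $\theta(t,\bx)$ and the probability density function $\varphi(t,\bx,\bq)$. The elastic and entropic spring potentials, denoted by $\mathcal{U}_e$ and $\mathcal{U}_\eta$ in \cite{BMS}, are
\[ V(\bq):=U_e(|\bq|^2/2),\qquad W(\bq):=U_\eta(|\bq|^2/2). \]
We write $\bDD(\bv)$ for the symmetric part of $\nabx\bv$, and
\begin{gather*}
\bF:=\nabq V+\theta\nabq W,\qquad \bj:=-4(\theta\nabq\varphi+\varphi\bF),\\
\nP:=\int_D\varphi\dd\bq,\qquad \bAA:=\int_D(\nabq W\otimes\bq)\varphi\dd\bq,\qquad \bSS:=-\frac14\int_D\bj\otimes\bq\dd\bq .
\end{gather*}
The norm of $L^p(\Omega)$ is $\|\cdot\|_p$, and $L^2_{0,\mathrm{div}}$ is the closure in $L^2$ of the space $C^\infty_{c,\mathrm{div}}(\Omega)$ of solenoidal test functions. Quotients with $\varphi$ in the denominator are set to zero where $\varphi=0$. Differentials are omitted when no confusion can arise.

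\medskip\noindent\textbf{Statement of the initial-boundary-value problem.} The system derived in \cite{DMPS,BMS} consists of $\divx\bv=0$ and
\begin{align}
&\partial_t\bv+\divx(\bv\otimes\bv)=\divx\Big(-(\mathrm{p}+2\theta\nP)\bII+2\nu(\theta)\bDD(\bv)+\int_D(\bF\otimes\bq)\varphi\dd\bq\Big)+\bff,\label{eq:m1}\\
&\partial_t\theta+\bv\cdot\nabx\theta-\divx(\kappa(\theta)\nabx\theta)=2\nu(\theta)|\bDD(\bv)|^2+\theta\,\bDD(\bv):\bAA-\int_D\bj\cdot\nabq V\dd\bq,\label{eq:m2}\\
&\partial_t\varphi+\divx(\bv\varphi-\theta\nabx\varphi)+\divq((\nabx\bv)\bq\varphi+\bj)=0.\label{eq:m3}
\end{align}
We impose $\bv=\boldsymbol{0}$ on $\partial\Omega$, zero normal flux for \eqref{eq:m2} on $\partial\Omega$ and for \eqref{eq:m3} on $\partial(\Omega\times D)$, and the initial values $(\bv_0,\theta_0,\varphi_0)$. By Lemma \ref{lem:1} below, the Kramers integral in \eqref{eq:m1} equals $\bSS+\theta\nP\bII$, so it may be replaced by $\bSS$ against solenoidal test functions.

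\medskip\noindent\textbf{Assumptions on the material functions and the data.} We assume throughout:
\begin{itemize}
\item[(A1)] $U_\eta\in C^1([0,b/2])$. The function $U_e\in C^2([0,b/2))$ is nonnegative, nondecreasing and convex, $U_e(s)\to\infty$ as $s\to b/2$, and
\[ \theta_*:=\liminf_{s\to b/2}\frac{U_e'(s)^2}{U_e''(s)}\in(0,\infty]. \]
\item[(A2)] $\nu,\kappa\in C([0,\infty))$ satisfy $c\leq\nu(\theta)\leq C$ and $c(1+\theta^\beta)\leq\kappa(\theta)\leq C(1+\theta^\beta)$, with $c>0$ and $\beta\geq0$.
\item[(A3)] $\bff\in L^2(Q)$, $\bv_0\in L^2_{0,\mathrm{div}}$, $\theta_0\in L^1(\Omega)$, $\theta_0\geq\them>0$, $\varphi_0\geq0$, $\int_D\varphi_0\dd\bq\leq N$ for a constant $N$, and $(V+|\log\varphi_0|)\varphi_0\in L^1(\Omega\times D)$.
\end{itemize}
The theorem of \cite{BMS} assumes $\theta_*=\infty$. Warner's potential $U_e(s)=-\frac{Hb}{2}\log(1-2s/b)$ satisfies (A1) with $\theta_*=Hb/2$. The following condition is used only where we say so:
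\begin{itemize}
\item[(A4)] There is a $\gamma>2$ such that $U_e''\leq C(1+U_e')^{2-2/\gamma}$ and $\beta>\gamma-\frac53$.
\end{itemize}
It implies $\theta_*=\infty$. For $U_e(s)=\frac{Hb}{2}[(1-2s/b)^{-r}-1]$, $r>0$, one can take $\gamma=2+2/r$, and (A4) becomes $\beta>1/3+2/r$.

\medskip\noindent\textbf{Weak form of the balance laws.} The total energy, the entropy, its flux and its production are
\begin{gather*}
E:=\frac12|\bv|^2+\theta+\int_DV\varphi,\qquad \eta:=\log\theta-S,\qquad S:=\int_D(W+\log\varphi)\varphi,\\
\bj_\eta:=-\kappa(\theta)\nabx\log\theta+\theta\int_D(W+1+\log\varphi)\nabx\varphi,\\
\xi:=\frac{2\nu(\theta)|\bDD(\bv)|^2}{\theta}+\kappa(\theta)|\nabx\log\theta|^2+\int_D\Big(\frac{\theta|\nabx\varphi|^2}{\varphi}+\frac{|\bj|^2}{4\theta\varphi}\Big).
\end{gather*}
A formal integration by parts in $\bq$ turns the right-hand side of \eqref{eq:m2} into
\[ \Sigma:=2\nu(\theta)|\bDD(\bv)|^2+\theta\,\bDD(\bv):\bAA+4\int_DP\varphi,\qquad P:=|\nabq V|^2-\theta\Delta_{\bq}V+\theta\nabq W\cdot\nabq V. \]
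Let $\mathcal{R}$ be the set of concave nondecreasing functions $\Phi\in C^2((0,\infty))$ that are constant on $[k,\infty)$ for some $k<\theta_*$. We shall work with the relations
\begin{align}
&\int_Q-\bv\cdot\partial_t\bw+(2\nu(\theta)\bDD(\bv)+\bSS-\bv\otimes\bv):\nabx\bw=\int_\Omega\bv_0\cdot\bw(0)+\int_Q\bff\cdot\bw,\label{eq:w1}\\
&\int_0^T\!\!\int_{\Omega\times D}-\varphi\,\partial_t\zeta+(\theta\nabx\varphi-\bv\varphi)\cdot\nabx\zeta-((\nabx\bv)\bq\varphi+\bj)\cdot\nabq\zeta=\int_{\Omega\times D}\varphi_0\zeta(0),\label{eq:w2}\\
&\int_\Omega E(t)=\int_\Omega E_0+\int_0^t\!\!\int_\Omega\bff\cdot\bv\qquad\mbox{for a.e. }t\in(0,T),\label{eq:w3}\\
&-\int_Q\eta\,\partial_t\psi-\int_Q(\bv\eta+\bj_\eta)\cdot\nabx\psi\geq\int_\Omega\eta_0\psi(0)+\int_Q\xi\psi,\label{eq:w4}\\
&-\int_Q\Phi(\theta)(\partial_t\psi+\bv\cdot\nabx\psi)+\int_Q\kappa(\theta)\nabx\Phi(\theta)\cdot\nabx\psi\nonumber\\
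&\hspace{25mm}\geq\int_\Omega\Phi(\theta_0)\psi(0)+\int_Q\big(\Phi'(\theta)\Sigma-\Phi''(\theta)\kappa(\theta)|\nabx\theta|^2\big)\psi.\label{eq:w5}
\end{align}
Here $E_0$ and $\eta_0$ are computed from the initial data, and $\Phi'(\theta)\Sigma:=0$ where $\Phi'(\theta)=0$. The test functions are all solenoidal $\bw\in C^\infty_c([0,T)\times\Omega)$, all $\zeta\in C^2_c([0,T)\times\overline{\Omega\times D})$, all nonnegative $\psi\in C^1_c([0,T)\times\overline\Omega)$ and all $\Phi\in\mathcal{R}$. As in \cite{FN}, the pair \eqref{eq:w3}, \eqref{eq:w4} is formally equivalent to \eqref{eq:m2}: multiplying the entropy inequality by $\theta$ and integrating shows that a strict inequality would create energy.

In Section \ref{sec:3} we construct approximate solutions and derive bounds for them. Section \ref{sec:4} contains the definition of a weak solution, the main theorems and the passage to the limit. Section \ref{sec:5} summarizes what remains open.

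\section{Approximate solutions and a priori estimates}\label{sec:3}

By (A1), $U_e'(s)\to\infty$ as $s\to b/2$. For numbers $s_m\in[b/4,b/2)$ with $s_m\uparrow b/2$, to be chosen in Step 0, let $U_m$ equal $U_e$ on $[0,s_m]$ and be affine with slope $U_e'(s_m)$ on $[s_m,b/2]$. Put $V_m(\bq):=U_m(|\bq|^2/2)$. Then $V_m\in C^{1,1}(\overline D)$ and $0\leq V_m\leq V$. We set $V_\infty:=V$. In this section $\bj$, $\bSS$, $E$, $\xi$, $P$ and $\Sigma$ are formed with $V_m$, $m\in\mathbb{N}\cup\{\infty\}$, in place of $V$. Constants are independent of $m$ unless written $C_m$.

Let $k<k''<k'<\theta_*$. By (A1), $k'U_m''\leq(U_m')^2+C$. Moreover $U_m'\leq C(1+|\nabq V_m|)$, and $\Delta_{\bq}V_m=d\,U_m'+|\bq|^2U_m''$. Young's inequality therefore gives
\[ \Delta_{\bq}V_m+|\nabq W||\nabq V_m|\leq|\nabq V_m|^2/k''+C. \]
Hence, with $\varepsilon_k:=1-k/k''$, and provided that $\varphi\geq0$ and $\nP\leq N$,
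\begin{equation}\label{eq:P}
P\geq\varepsilon_k|\nabq V_m|^2-C_k\theta,\qquad \Sigma\geq\nu(\theta)|\bDD(\bv)|^2+\varepsilon_k\int_D\varphi|\nabq V_m|^2-\alpha_k\theta\qquad\mbox{if }0<\theta\leq k,
\end{equation}
for some $\alpha_k>0$. In particular $\Phi'(\theta)\Sigma$ is bounded below for each $\Phi\in\mathcal{R}$. We fix
\begin{equation}\label{eq:ut}
k_0:=\min\{\them,\theta_*/2\},\qquad \ut:=k_0\exp(-\alpha_{k_0}T).
\end{equation}

\begin{lemma}\label{lem:1}
\emph{(i)} Let $m\in\mathbb{N}\cup\{\infty\}$, let $\theta\geq\ut$ be a number, and let $0\leq\varphi\in W^{1,1}_{\mathrm{loc}}(D)$ satisfy $\int_D\varphi\leq N$ and $\bj\in L^1(D)$. Then
\[ \int_D\big(\theta|\nabq\varphi|+\varphi|\nabq V_m|\big)\leq C\Big(\theta+\int_D|\bj|\Big). \]
\emph{(ii)} If $u\in W^{1,1}(D)$ and $u|\nabq V|\in L^1(D)$, then $u$ has zero trace. In particular, when $m=\infty$ in \emph{(i)}, $\varphi$ has zero trace and $\bSS=\int_D(\bF\otimes\bq)\varphi-\theta\nP\bII$.
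\end{lemma}

\noindent\textit{Proof.} (i) Let $\chi\in C^\infty_c(D;[0,1])$ be radial and radially nonincreasing. Then
\[ \int_D\chi\,\bq\cdot\nabq\varphi=-\int_D\varphi\,(d\chi+\bq\cdot\nabq\chi)\geq-dN. \]
Multiply the definition of $\bj$ by $\chi\bq$ and integrate. Since $\bq\cdot\nabq V_m=|\bq||\nabq V_m|$, we obtain
\[ \int_D\chi\varphi|\bq||\nabq V_m|\leq C\theta+C\int_D|\bj|. \]
Let $\chi\uparrow1$. For $|\bq|\leq\sqrt b/2$ we have $|\nabq V_m|\leq C\leq C\theta/\ut$, so the bound on $\varphi|\nabq V_m|$ follows. The bound on $\theta\nabq\varphi$ then follows from the definition of $\bj$.

(ii) We argue as in \cite[Lemma 1]{BMS}. As $\rho\to\sqrt b$, the integral $I(\rho)$ of $|u|$ over $\{|\bq|=\rho\}$ tends to the $L^1(\partial D)$ norm of the trace. By assumption $\int_0^{\sqrt b}I(\rho)U_e'(\rho^2/2)\rho\dd\rho<\infty$, whereas $\int_0^{\sqrt b}U_e'(\rho^2/2)\rho\dd\rho=\infty$. So the limit is zero. Finally, $\int_D\nabq\varphi\otimes\bq=-\nP\bII$ when $\varphi$ has zero trace. \hfill$\Box$

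\bigskip\noindent\textbf{Step 0.} We set up the approximate problem. Choose an $L^2$-orthonormal sequence $(\bw_i)\subset C^\infty_{c,\mathrm{div}}(\Omega)$ whose span is dense in that space in the $C^1$ norm, and let $\mathcal{V}_m:=\mathrm{span}\{\bw_1,\dots,\bw_m\}$. For $m\geq\them$ let $\bv_0^m$ be the orthogonal projection of $\bv_0$ onto $\mathcal{V}_m$, and let $\theta_0^m:=\min\{\theta_0,m\}$, $\varphi_0^m:=\min\{\varphi_0,m\}$. With $E_0$ computed from $V$ and the original data, put
\[ R:=1+\Big(2\int_\Omega E_0\Big)^{1/2}+\int_0^T\|\bff\|_2\dd t, \]
and choose $s_m$ so that
\[ 4U_e'(s_m)\geq\sup\{\|\nabx\bw\|_\infty:\ \bw\in\mathcal{V}_m,\ \|\bw\|_2\leq R\}. \]
For $\bv\in\mathcal{V}_m$ with $\|\bv\|_2\leq R$, the fields $\ba_\pm:=(\nabx\bv)\bq\pm4\nabq V_m$ then satisfy
\begin{equation}\label{eq:sign}
\ba_-\cdot\bn\leq0\leq\ba_+\cdot\bn\quad\mbox{on }\partial D,\qquad \divq\ba_\pm=\pm4\Delta_{\bq}V_m,
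\end{equation}
where $\bn=\bq/|\bq|$. We look for $\bv(t)\in\mathcal{V}_m$, $\theta$ and $\varphi$, with the initial and boundary conditions above, such that
\begin{align}
&\frac{\dd}{\dd t}\int_\Omega\bv\cdot\bw+\int_\Omega(2\nu(\theta)\bDD(\bv)+\bSS-\bv\otimes\bv):\nabx\bw=\int_\Omega\bff\cdot\bw\qquad\forall\,\bw\in\mathcal{V}_m,\label{eq:g1}\\
&\partial_t\theta+\bv\cdot\nabx\theta-\divx(\kappa(\theta)\nabx\theta)=2\nu(\theta)|\bDD(\bv)|^2+h,\label{eq:g2}\\
&\partial_t\varphi+\divx(\bv\varphi-\theta\nabx\varphi)+\divq((\nabx\bv)\bq\varphi+\bj)=0,\label{eq:g3}
\end{align}
where
\[ h:=\bSS:\nabx\bv-\int_D((\nabx\bv)\bq\varphi+\bj)\cdot\nabq V_m. \]
Inserting the definitions of $\bSS$ and $\bj$, and integrating by parts, gives
\begin{equation}\label{eq:h}
\begin{gathered}
h=\theta\ell+4\int_D\varphi|\nabq V_m|^2,\\
\ell:=\int_D(\nabq\varphi+\varphi\nabq W)\cdot\ba_+=\int_{\partial D}\varphi\,\ba_+\cdot\bn+\int_D\varphi\,(\nabq W\cdot\ba_+-4\Delta_{\bq}V_m).
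\end{gathered}
\end{equation}
Equations \eqref{eq:g2} and \eqref{eq:g3} are understood weakly, in $\mathcal{W}(\Omega)$ and $\mathcal{W}(\Omega\times D)$, where $\mathcal{W}(O):=L^2(0,T;W^{1,2}(O))\cap W^{1,2}(0,T;W^{1,2}(O)^*)$. We use the standard chain rule in these spaces without further comment.

\bigskip\noindent\textbf{Step 1.} We solve the approximate problem by Schauder's theorem. Let $\mathcal{K}$ be the closed convex set of pairs $(\bu,\vartheta)\in C([0,T];\mathcal{V}_m)\times L^2(Q)$ with $\|\bu(t)\|_2\leq R$ and $\theta_-\leq\vartheta\leq\theta_+$. The numbers $\theta_\pm>0$ are fixed below, and the constants $C_m$ do not depend on them.

Given $(\bu,\vartheta)\in\mathcal{K}$, replace $(\bv,\theta)$ by $(\bu,\vartheta)$ in \eqref{eq:g3}. The resulting linear equation is uniformly parabolic with bounded coefficients, so it has a unique solution $\varphi\in\mathcal{W}(\Omega\times D)$. Its flux in $\bq$ is $\ba_-\varphi-4\vartheta\ee^{-W}\nabq(\ee^W\varphi)$. Test with $z:=(\ee^W\varphi-M(t))_+$, where $M\geq0$, and discard the diffusion terms. By \eqref{eq:sign},
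\[ \frac12\frac{\dd}{\dd t}\int\ee^{-W}z^2+M'\int\ee^{-W}z\leq\int\ee^{-W}\ba_-\cdot\nabq\Big(\frac{z^2}2+Mz\Big)\leq C_m\int\ee^{-W}\Big(\frac{z^2}2+Mz\Big), \]
the integrals being over $\Omega\times D$. For $M(t):=\ee^{C_mt}\,\mathrm{ess\,sup}(\ee^W\varphi_0^m)$, Gronwall's lemma yields $z=0$. The same argument applies to $-\varphi$ with $M=0$. Hence $0\leq\varphi\leq C_m$. Test functions independent of $\bq$ show that $\partial_t\nP+\bu\cdot\nabx\nP=\divx(\vartheta\nabx\nP)$ with zero flux, and testing this with $(\nP-N)_+$ gives $\nP\leq N$.

By \eqref{eq:h}, the function $\ell$ formed with $\bu$ and $\varphi$ satisfies $|\ell|\leq C_m$. Let $\theta\in\mathcal{W}(\Omega)$ solve the linear problem
\[ \partial_t\theta+\bu\cdot\nabx\theta-\divx(\kappa(\vartheta)\nabx\theta)=\ell\theta+2\nu(\vartheta)|\bDD(\bu)|^2+4\int_D\varphi|\nabq V_m|^2. \]
The last two terms lie in $[0,C_m]$. Comparison with spatially constant sub- and supersolutions gives
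\[ \theta_-:=\them\ee^{-C_mT}\leq\theta\leq(m+C_mT)\ee^{C_mT}=:\theta_+. \]
Finally, define $\bv$ by integrating \eqref{eq:g1} in time, with $(\bu,\vartheta,\varphi)$ inserted in the second integral. Let $\Pi$ be the radial retraction of $\mathcal{V}_m$ onto its ball of radius $R$.

The map $(\bu,\vartheta)\mapsto(\Pi\bv,\theta)$ sends $\mathcal{K}$ into itself. On $\mathcal{K}$, the functions $\bv$, $\theta$ and $\varphi$ are bounded in $W^{1,2}(0,T;\mathcal{V}_m)$, $\mathcal{W}(\Omega)$ and $\mathcal{W}(\Omega\times D)$, so the range is relatively compact. The map is also continuous. Indeed, along a convergent sequence in $\mathcal{K}$ the coefficients converge boundedly in measure. By uniqueness for the linear problems, $\varphi$ converges weakly in $\mathcal{W}(\Omega\times D)$, hence $\ell$ and $\bSS$ converge weakly in $L^2(Q)$, and then $\theta$ and $\bv$ converge strongly. So there is a fixed point.

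Let $[0,t_1]$ be the maximal interval on which $\|\bv\|_2\leq R$. There $\bu=\bv$, and \eqref{eq:g1}--\eqref{eq:g3} hold. Testing them with $\bv$, $1$ and $V_m$ and adding gives
\[ \frac{\dd}{\dd t}\int_\Omega E=\int_\Omega\bff\cdot\bv\leq\|\bff\|_2\Big(2\int_\Omega E\Big)^{1/2}. \]
Thus $\|\bv\|_2\leq R-1$ on $[0,t_1]$, which forces $t_1=T$. We have solved the approximate problem, and \eqref{eq:w2} and \eqref{eq:w3} hold for it.

\bigskip\noindent\textbf{Step 2.} By \eqref{eq:h} and \eqref{eq:sign}, the right-hand side of \eqref{eq:g2} equals
\[ \Sigma+\theta\int_{\partial D}\varphi\,\ba_+\cdot\bn\geq\Sigma. \]
Testing \eqref{eq:g2} with $\Phi'(\theta)\psi$ therefore gives \eqref{eq:w5}. Next let $\alpha:=\alpha_{k_0}$ and $z:=(k_0\ee^{-\alpha t}-\theta)_+$. Where $z>0$ we have $\Sigma\geq-\alpha\theta$ by \eqref{eq:P}. Testing \eqref{eq:g2} with $-z$ gives
\[ \frac12\frac{\dd}{\dd t}\int_\Omega z^2\leq\int_\Omega z\,(\alpha\theta-\alpha k_0\ee^{-\alpha t})\leq0. \]
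Since $z(0)=0$, it follows that $\theta\geq\ut$.

\bigskip\noindent\textbf{Step 3.} We derive the entropy balance. Test \eqref{eq:g3} with $(W+1+\log(\varphi+\sigma))\psi$, $\sigma>0$. With $\psi=1$ this bounds $\int|\nabla_{\bx,\bq}\varphi|^2/(\varphi+\sigma)$ independently of $\sigma$, because the drift terms are bounded by $C_m\int(1+|\nabq\varphi|)$. Hence $\nabla_{\bx,\bq}\sqrt\varphi\in L^2$. For general $\psi$ we may then let $\sigma\to0$ by dominated convergence. With $\bg:=\nabq W+\nabq\varphi/\varphi$ we obtain the weak form of
\[ \partial_tS+\divx\Big(\bv S-\theta\int_D(W+1+\log\varphi)\nabx\varphi\Big)=-\int_D\frac{\theta|\nabx\varphi|^2}{\varphi}+\int_D((\nabx\bv)\bq\varphi+\bj)\cdot\bg. \]
Subtract this from \eqref{eq:g2} tested with $\psi/\theta$. Since $\bj=-4\varphi(\theta\bg+\nabq V_m)$, we have $h=\theta\int_D\varphi\,\bg\cdot(\nabx\bv)\bq-\int_D\bj\cdot\nabq V_m$, and so
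\[ \frac h\theta-\int_D((\nabx\bv)\bq\varphi+\bj)\cdot\bg=-\int_D\bj\cdot\Big(\bg+\frac{\nabq V_m}{\theta}\Big)=\int_D\frac{|\bj|^2}{4\theta\varphi}. \]
Thus \eqref{eq:w4} holds, with equality.

\medskip
The approximate solutions now have all the properties listed in Definition \ref{def:1} below, with $V_m$ in place of $V$ and \eqref{eq:g1} in place of \eqref{eq:w1}. The remaining steps use only these properties, so they apply equally to weak solutions, for which $m=\infty$.

\bigskip\noindent\textbf{Step 4.} Choosing $\psi=\psi(t)$ in \eqref{eq:w4} gives
\begin{equation}\label{eq:totent}
\int_\Omega\eta(t)\geq\int_\Omega\eta_0+\int_0^t\!\!\int_\Omega\xi\qquad\mbox{for a.e. }t.
\end{equation}
We combine this with \eqref{eq:w3}, Gronwall's lemma, and the inequalities $\log\theta\leq\theta$ and $\varphi\log\varphi\geq-1$. The result is
\begin{equation}\label{eq:basic}
\underset{t\in(0,T)}{\mathrm{ess\,sup}}\Big(\|\bv\|_2^2+\|\theta\|_1+\int_{\Omega\times D}(V_m+|\log\varphi|)\varphi\Big)+\int_Q\xi\leq C.
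\end{equation}

\bigskip\noindent\textbf{Step 5.} We bound $\varphi$ and the fluxes pointwise in $(t,\bx)$. The Cauchy--Schwarz inequality and $\nP\leq N$, followed by Lemma \ref{lem:1}, give
\begin{gather}
|\bDD(\bv)|+|\bSS|+\int_D\big(|\bj|+\theta|\nabx\varphi|\big)\leq C\sqrt{\theta\xi},\label{eq:b1}\\
\int_D\big(\theta|\nabq\varphi|+\varphi|\nabq V_m|\big)\leq C\big(\theta+\sqrt{\theta\xi}\,\big).\label{eq:b2}
\end{gather}
Let $L:=1+\int_D\varphi^{7/6}$. By H\"older's inequality and the embedding $W^{1,1}(D)\subset L^{3/2}(D)$,
\[ L\leq1+N^{2/3}\|\varphi\|_{L^{3/2}(D)}^{1/2}\leq C(1+\xi/\theta)^{1/4}. \]
Note that $\int_D\varphi(1+\log^2\varphi)\leq CL$, and that $|\log\theta|^4\leq C\theta$ because $\theta\geq\ut$. Therefore
\begin{equation}\label{eq:b3}
\theta L^4+|S|^4+|\eta|^4\leq C(\theta+\xi),\qquad |\bj_\eta|\leq C\big(\sqrt{\kappa(\theta)}+\sqrt{\theta L}\,\big)\sqrt\xi.
\end{equation}

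The drag term in \eqref{eq:w2} needs care, since for $\beta=0$ we have no bound on $\nabx\bv$ in $L^1(Q)$. Put $\bZZ:=\int_D(\nabq\zeta\otimes\bq)\varphi$. By \eqref{eq:b1} and $\theta\geq\ut$,
\begin{equation}\label{eq:Z}
|\bZZ|+|\nabx\bZZ|\leq C\|\zeta(t)\|_{C^2}(1+\sqrt\xi\,),
\end{equation}
and $\bZZ$ is bounded. For a.e.~$t$ we have $\bv(t)\in W^{1,1}_0\cap L^2$ and $\bZZ(t)\in W^{1,2}\cap L^\infty$. Approximating $\bZZ(t)$ in $W^{1,2}$ by uniformly bounded smooth functions, we get
\begin{equation}\label{eq:drag}
\int_{\Omega\times D}(\nabx\bv)\bq\varphi\cdot\nabq\zeta=\int_\Omega\nabx\bv:\bZZ=-\int_\Omega\bv\cdot\divx\bZZ.
\end{equation}
The right-hand side is integrable in time, which gives a meaning to the iterated integral in \eqref{eq:w2}.

\bigskip\noindent\textbf{Step 6.} We bound $\theta$ and $\bv$ at fixed times. Put $X(t):=1+\int_\Omega\xi(t)$, so that $\int_0^TX\leq C$. By \eqref{eq:basic}, $\theta(t)\leq C$ on at least half of $\Omega$. For $\mu>0$, the Poincar\'e and Sobolev inequalities, applied to truncations, and H\"older's inequality then give
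\begin{equation}\label{eq:sob}
\Big(\int_\Omega\theta^{3\mu}\Big)^{1/3}+\int_\Omega\theta^{\mu+2/3}\leq C\big(1+\|\nabx\theta^{\mu/2}\|_2^2\big).
\end{equation}
The same holds for $\min\{\theta,k\}$, uniformly in $k$. If $\beta>0$ and $\mu=\beta$, the right-hand side is at most $CX$. Hence, for every $\beta\geq0$,
\begin{equation}\label{eq:kappa}
\int_Q\theta^{\beta+2/3}\leq C,\qquad\mbox{and $\kappa(\theta)$ is bounded in $L^s(Q)$ for some $s>1$.}
\end{equation}
By \eqref{eq:b3}, $\bv\eta$ and $\bj_\eta$ are therefore bounded in $L^1(Q)$.

Suppose that $d=3$ and $\beta>1/2$. Then $\|\theta(t)\|_r^\beta\leq CX(t)$ with $r:=3\beta>3/2$. Suppose instead that $d=2$. Trudinger's inequality \cite{Tr} implies $\int_\Omega\ee^{2u}\leq C\exp(C\|u\|^2_{W^{1,2}})$. With $u=\log\theta(t)$ and $r:=2$ it gives $\|\theta(t)\|_r\leq C\ee^{CX(t)}$.

In both cases $r>d/2$, so $p:=2r/(r+1)>2d/(d+2)\geq1$. Korn's inequality, applied to the mollified zero extension of $\bv(t)$, and \eqref{eq:b1} give $\|\bv(t)\|_{W^{1,p}}\leq C\|\theta(t)\|_r^{1/2}X(t)^{1/2}$. We have shown that, for a nondecreasing function $\Gamma$ independent of $m$,
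\begin{equation}\label{eq:slice}
\|\theta(t)\|_r+\|\bv(t)\|_{W^{1,p}_0}\leq\Gamma(X(t)),\qquad\int_0^TX\leq C,\qquad r>1,\quad p>\frac{2d}{d+2}.
\end{equation}

\bigskip\noindent\textbf{Step 7.} In this step we assume (A4). Then $\Delta_{\bq}V_m+|\nabq W||\nabq V_m|\leq C(1+|\nabq V_m|)^{2-2/\gamma}$. By Young's inequality, and since $\theta\geq\ut$,
\begin{equation}\label{eq:steep}
\Sigma\geq\nu(\theta)|\bDD(\bv)|^2+2\int_D\varphi|\nabq V_m|^2-C\theta^\gamma.
\end{equation}
We use the test functions of Boccardo and Gallou\"et \cite{BG}. Take any $\lambda\in(2/3,1)$ with $\lambda+\beta+2/3\geq\gamma$. Let $\chi:[0,\infty)\to[0,1]$ be continuous, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. For $k\geq\ut$ define $\Phi\in\mathcal{R}$ by
\[ \Phi(0+)=0,\qquad\Phi'(s)=\int_s^\infty\sigma^{\lambda-2}\chi(\sigma/k)\dd\sigma, \]
and let $\theta_k:=\min\{\theta,k\}$. Then $0\leq\Phi(s)\leq Cs^\lambda$ and $\Phi'(\theta)\theta^\gamma\leq C\theta_k^{\gamma+\lambda-1}$. We apply \eqref{eq:sob} with $\mu=\lambda+\beta$, and then \eqref{eq:w5} with $\psi=\psi(t)$, to find
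\[ \int_Q\theta_k^{\lambda+\beta+2/3}\leq C+C\int_{\{\theta<k\}}\kappa(\theta)\theta^{\lambda-2}|\nabx\theta|^2\leq C+C\int_Q\theta_k^{\gamma+\lambda-1}. \]
Because $\gamma-1<\beta+2/3$, the last term can be absorbed on the left. Letting $k\to\infty$ bounds $\theta$ in $L^{\lambda+\beta+2/3}(Q)\subset L^\gamma(Q)$.

Now use \eqref{eq:w5} and \eqref{eq:steep} with functions $\Phi\in\mathcal{R}$ such that $\Phi(0+)=0$ and $\Phi'\uparrow1$. Together with Korn's inequality this gives
\begin{equation}\label{eq:leray}
\int_Q\Big(\theta^{\lambda+\beta+2/3}+\kappa(\theta)\theta^{\lambda-2}|\nabx\theta|^2+|\nabx\bv|^2+\int_D\varphi|\nabq V_m|^2\Big)\leq C.
\end{equation}
In particular \eqref{eq:slice} holds in this case too, with $r=p=2$ and with $X$ replaced by $1+\|\theta\|_2^2+\|\nabx\bv\|_2^2$.

\section{Existence and weak sequential stability}\label{sec:4}

\begin{definition}[Weak solution]\label{def:1}
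Assume \emph{(A1)--(A3)} and let $\ut$ be given by \eqref{eq:ut}. A triple $(\bv,\theta,\varphi)$ is a weak solution if
\begin{itemize}
\item $\bv\in L^\infty(0,T;L^2_{0,\mathrm{div}})$ and $\bv(t)\in W^{1,1}_0(\Omega;\mathbb{R}^d)$ for a.e.~$t$;
\item $\theta\in L^\infty(0,T;L^1(\Omega))$, $\theta\geq\ut$ and $\log\theta\in L^2(0,T;W^{1,2}(\Omega))$;
\item $0\leq\varphi\in L^1(0,T;W^{1,1}(\Omega\times D))$, $\nP\leq N$ and $(V+|\log\varphi|)\varphi\in L^\infty(0,T;L^1(\Omega\times D))$;
\item $\xi\in L^1(Q)$;
\item the momentum equation \eqref{eq:w1}, the Fokker--Planck equation \eqref{eq:w2}, the energy equality \eqref{eq:w3}, the entropy inequality \eqref{eq:w4} and the temperature inequality \eqref{eq:w5} hold.
\end{itemize}
\end{definition}

By \eqref{eq:P} and Steps 5 and 6, the first four conditions make all integrals in \eqref{eq:w1}--\eqref{eq:w5} meaningful.

\begin{theorem}\label{thm:1}
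Assume \emph{(A1)--(A3)} and one of the following:
\[ \mbox{\emph{(a)} $d=2$ and $\beta\geq0$;}\qquad\mbox{\emph{(b)} $d=3$ and $\beta>\tfrac12$;}\qquad\mbox{\emph{(c)} $d\in\{2,3\}$ and \emph{(A4)} holds.} \]
Then there exists a weak solution.

Moreover, let $(\bv^m,\theta^m,\varphi^m)$ be weak solutions whose initial data satisfy \emph{(A3)} with fixed $\them$ and $N$. Suppose that $\bv_0^m\to\bv_0$ in $L^2$, and that $\theta_0^m$, $\varphi_0^m$, $V\varphi_0^m$ and $\varphi_0^m\log\varphi_0^m$ converge in $L^1$ to $\theta_0$, $\varphi_0$, $V\varphi_0$ and $\varphi_0\log\varphi_0$. Then a subsequence converges strongly in $L^2(Q)\times L^1(Q)\times L^1(Q\times D)$ to a weak solution with initial data $(\bv_0,\theta_0,\varphi_0)$.
\end{theorem}

\begin{theorem}\label{thm:2}
Every weak solution has the following properties, where $T_k(s):=\min\{s,k\}$.
\begin{itemize}
\item[\emph{(i)}] For a.e.~$(t,\bx)$, $\varphi(t,\bx,\cdot)$ has zero trace on $\partial D$ and $\bSS=\int_D(\bF\otimes\bq)\varphi-\theta\nP\bII$.
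\item[\emph{(ii)}] For $0<k<\theta_*$, the functions $|\bDD(\bv)|^2$ and $\int_D\varphi|\nabq V|^2$ are integrable over $\{\theta\leq k\}$. On this set $\Sigma$ is integrable and equals the right-hand side of \eqref{eq:m2}. For all $\psi$ as in \eqref{eq:w5},
\begin{equation}\label{eq:Tk}
-\int_QT_k(\theta)(\partial_t\psi+\bv\cdot\nabx\psi)+\int_Q\kappa(\theta)\nabx T_k(\theta)\cdot\nabx\psi\geq\int_\Omega T_k(\theta_0)\psi(0)+\int_{\{\theta<k\}}\Sigma\psi.
\end{equation}
\item[\emph{(iii)}] If $\theta_*=\infty$ and $\beta>5/6$, it is a weak solution in the sense of \cite[Definition 1]{BMS}.\footnote{Numbering refers to the arXiv version of \cite{BMS}. In that definition we read $T_k$ as the usual truncation, and we keep the factor $4$ that appears in the temperature equation.}
\item[\emph{(iv)}] If \emph{(A4)} holds, then $\bv\in L^2(0,T;W^{1,2}_0)$, $\theta\in L^r(Q)$ for all $r<\beta+5/3$, and $\Sigma$ and $\kappa(\theta)\nabx\theta$ belong to $L^1(Q)$. Furthermore \eqref{eq:Tk} holds with $k=\infty$, that is, without a cutoff.
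\end{itemize}
\end{theorem}

The proof of Theorem \ref{thm:1} occupies Sections \ref{sec:4.1}--\ref{sec:4.5}, and that of Theorem \ref{thm:2} is given in Section \ref{sec:4.6}. We shall use the following result of Simon \cite[Theorem 5]{Simon}. Let $B_0\subset B\subset B_1$ be Banach spaces, the first embedding being compact and the second continuous. A bounded subset of $L^1(0,T;B_0)$ is relatively compact in $L^1(0,T;B)$ if, uniformly on that subset,
\begin{equation}\label{eq:simon}
\int_0^{T-\delta}\|u(t+\delta)-u(t)\|_{B_1}\dd t\to0\qquad\mbox{as }\delta\to0.
\end{equation}

\noindent\textbf{Proof of Theorem \ref{thm:1}.} We prove both assertions together. Let $(\bv^m,\theta^m,\varphi^m)$ be either the approximate solutions of Section \ref{sec:3} or the given weak solutions. In the latter case $V_m$ stands for $V$. A superscript $m$ marks the quantities formed from the $m$th triple, and subsequences are not relabelled. In both cases $E_0^m\to E_0$ and $\eta_0^m\to\eta_0$ in $L^1(\Omega)$, and the bounds \eqref{eq:basic}--\eqref{eq:slice} hold uniformly. We note that
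\begin{equation}\label{eq:bad}
|\{t:X^m(t)>\Lambda\}|\leq C/\Lambda\qquad\mbox{for all }\Lambda>0.
\end{equation}

\subsection{Limit passage in the sequence of velocities}\label{sec:4.1}

Fix $i$. By the momentum equation, \eqref{eq:basic} and \eqref{eq:b1}, the functions $t\mapsto\int_\Omega\bv^m\cdot\bw_i$, $m\geq i$, are bounded in $W^{1,2}(0,T)$. A diagonal argument gives $\bv\in L^\infty(0,T;L^2_{0,\mathrm{div}})$ such that $\bv^m(t)\rightharpoonup\bv(t)$ in $L^2$ for a.e.~$t$. By dominated convergence, $\bv^m\to\bv$ in $L^2(0,T;W^{-1,2})$.

Since $p>2d/(d+2)$, the embedding $W^{1,p}_0\subset L^2$ is compact. So for each $\varepsilon>0$ we have $\|\bu\|_2\leq\varepsilon\|\bu\|_{W^{1,p}}+C_\varepsilon\|\bu\|_{W^{-1,2}}$. Apply this to $\bv^m(t)-\bv^l(t)$ at the times when $X^m,X^l\leq\Lambda$, and use \eqref{eq:basic} and \eqref{eq:bad} at the other times. By \eqref{eq:slice},
\[ \limsup_{m,l\to\infty}\int_0^T\|\bv^m-\bv^l\|_2^2\dd t\leq\frac C\Lambda+C\varepsilon^2\Gamma(\Lambda)^2. \]
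Letting $\varepsilon\to0$ and then $\Lambda\to\infty$, we obtain
\begin{equation}\label{eq:cv}
\bv^m\to\bv\qquad\mbox{strongly in }L^2(Q).
\end{equation}
By Fatou's lemma, $\liminf_mX^m(t)<\infty$ for a.e.~$t$. Hence $\bv(t)\in W^{1,p}_0$ for a.e.~$t$.

\subsection{Limit passage in the sequence of probability density functions}

By \eqref{eq:b1} and \eqref{eq:b2}, $\varphi^m$ is bounded in $L^1(0,T;W^{1,1}(\Omega\times D))$. By \eqref{eq:w2}, \eqref{eq:b1}, \eqref{eq:Z} and \eqref{eq:drag}, $\partial_t\varphi^m$ is bounded in $L^1(0,T;C^2(\overline{\Omega\times D})^*)$, which implies \eqref{eq:simon}. Therefore
\begin{equation}\label{eq:cphi}
\varphi^m\to\varphi\qquad\mbox{strongly in $L^1(Q\times D)$ and a.e.},
\end{equation}
with $\varphi\geq0$ and $\nP\leq N$. By \eqref{eq:b3}, $\varphi^m$ is bounded in $L^{7/6}(Q\times D)$ and $S^m$ in $L^4(Q)$. Vitali's theorem gives $S^m\to S$ in $L^1(Q)$, and hence in $L^2(Q)$.

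We next show that the elastic energy does not concentrate at $\partial D$. Let $b/4\leq s'<s''<b/2$ and $D'':=\{\bq\in D:|\bq|^2/2>s''\}$. By convexity,
\[ V_m\leq U_e(s')+C(b/2-s')|\nabq V_m|\qquad\mbox{on }D''. \]
Hence, by \eqref{eq:b2} and the bound in $L^{7/6}$,
\[ \int_{Q\times D''}V_m\varphi^m\leq CU_e(s')|D''|^{1/7}+C(b/2-s'). \]
The right-hand side is small if we first take $s'$ and then $s''$ close to $b/2$. By Fatou's lemma the same bound holds for $V\varphi$. Outside $D''$ the function $V$ is bounded, and $V_m=V$ for large $m$. Thus
\begin{equation}\label{eq:cV}
V_m\varphi^m\to V\varphi\qquad\mbox{strongly in }L^1(Q\times D).
\end{equation}

\subsection{Limit passage in the sequence of absolute temperatures}

By \eqref{eq:w4}, the functional $\partial_t\eta^m+\divx(\bv^m\eta^m+\bj^m_\eta)$ on $C^1_c((0,T)\times\overline\Omega)$ is nonnegative, so it is a measure. Testing with functions of $t$ shows that its mass is at most $2\,\mathrm{ess\,sup}_t|\int_\Omega\eta^m|\leq C$. The fluxes are bounded in $L^1(Q)$ by Step 6. Hence $\eta^m$ has uniformly bounded variation in time with values in $B_1:=C^1(\overline\Omega)^*$, and satisfies \eqref{eq:simon}. So does $S^m$, because it converges in $L^1(Q)$.

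Thus $\log\theta^m=\eta^m+S^m$ satisfies \eqref{eq:simon}. It is also bounded in $L^2(0,T;W^{1,2}(\Omega))$. Consequently it converges in $L^1(Q)$, and $\theta^m\to\theta\geq\ut$ a.e.~along a subsequence. By \eqref{eq:basic}, \eqref{eq:slice} and \eqref{eq:bad},
\[ \int_{\{\theta^m>K\}}\theta^m\leq\frac C\Lambda+T\,\Gamma(\Lambda)^rK^{1-r}\qquad\mbox{for all }K,\Lambda>0, \]
so $(\theta^m)$ is equi-integrable. Vitali's theorem, \eqref{eq:kappa} and \eqref{eq:b3} now give
\begin{equation}\label{eq:cth}
\theta^m\to\theta\ \mbox{ and }\ \kappa(\theta^m)\to\kappa(\theta)\quad\mbox{in }L^1(Q),\qquad\eta^m\to\eta\quad\mbox{in }L^2(Q).
\end{equation}
The bounds in $L^\infty(0,T;L^1)$ required by Definition \ref{def:1} follow from \eqref{eq:basic} and Fatou's lemma.

\subsection{Limit passage in the fluxes}

Let $G^m$ be either $1$ or $W+1+\log\varphi^m$, and let $G$ be the corresponding expression in $\varphi$. For every $K\geq1$,
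\[ \theta^m\varphi^m(G^m)^2\leq C\theta^m\big(1+(\varphi^m)^{13/12}\big)\leq CK^{13/12}\theta^m+CK^{-1/12}\theta^m(\varphi^m)^{7/6}. \]
By \eqref{eq:cth} and \eqref{eq:b3}, the left-hand side is equi-integrable on $Q\times D$. Therefore
\begin{equation}\label{eq:cG}
\sqrt{\theta^m\varphi^m}\,G^m\to\sqrt{\theta\varphi}\,G\qquad\mbox{strongly in }L^2(Q\times D).
\end{equation}
Likewise $\sqrt{\varphi^m/\theta^m}$, $\sqrt{\theta^m}\,\nu(\theta^m)^{\pm1/2}$ and $\kappa(\theta^m)^{\pm1/2}$ converge strongly in $L^2$.

By \eqref{eq:basic}, the four sequences
\[ Y_1^m:=\sqrt{\frac{\nu(\theta^m)}{\theta^m}}\,\bDD(\bv^m),\quad Y_2^m:=\sqrt{\kappa(\theta^m)}\,\nabx\log\theta^m,\quad Y_3^m:=\sqrt{\frac{\theta^m}{\varphi^m}}\,\nabx\varphi^m,\quad Y_4^m:=\frac{\bj^m}{\sqrt{\theta^m\varphi^m}} \]
have weak limits $Y_1,\dots,Y_4$ in $L^2$. The product of a strongly and a weakly convergent sequence in $L^2$ converges weakly in $L^1$. Hence
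\[ \bDD(\bv)=\sqrt{\theta/\nu(\theta)}\,Y_1,\qquad\nabx\log\theta=Y_2/\sqrt{\kappa(\theta)},\qquad\nabx\varphi=\sqrt{\varphi/\theta}\,Y_3, \]
and $\bj^m\rightharpoonup\sqrt{\theta\varphi}\,Y_4$ in $L^1(Q\times D)$. To identify the last limit, write
\[ \nabq\varphi^m=-\frac14\sqrt{\frac{\varphi^m}{\theta^m}}\,Y_4^m-\frac{\varphi^m}{\theta^m}\nabq V_m-\varphi^m\nabq W \]
and pass to the limit on $Q\times D'$, for each $D'\Subset D$. This shows that $\varphi(t,\bx,\cdot)\in W^{1,1}_{\mathrm{loc}}(D)$ a.e.~and that $\sqrt{\theta\varphi}\,Y_4=\bj$. Lemma \ref{lem:1} then gives $\nabq\varphi\in L^1(Q\times D)$.

Each of the following fluxes is a sum of products of the kind just described, possibly integrated over $D$. So, weakly in $L^1$,
\begin{equation}\label{eq:cflux}
\nu(\theta^m)\bDD(\bv^m)\rightharpoonup\nu(\theta)\bDD(\bv),\quad\theta^m\nabx\varphi^m\rightharpoonup\theta\nabx\varphi,\quad\bj^m\rightharpoonup\bj,\quad\bSS^m\rightharpoonup\bSS,\quad\bj^m_\eta\rightharpoonup\bj_\eta.
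\end{equation}
Finally, $\xi^m=2|Y_1^m|^2+|Y_2^m|^2+\int_D(|Y_3^m|^2+\frac14|Y_4^m|^2)$, and $\xi$ is at most the same expression in $Y_1,\dots,Y_4$. By weak lower semicontinuity, $\xi\in L^1(Q)$ and
\begin{equation}\label{eq:cxi}
\int_Q\xi\psi\leq\liminf_{m\to\infty}\int_Q\xi^m\psi\qquad\mbox{for all bounded }\psi\geq0.
\end{equation}

\subsection{Limit passage in the balance laws}\label{sec:4.5}

By \eqref{eq:cv} and \eqref{eq:cflux}, the momentum equation \eqref{eq:w1} holds for $\bw=\phi(t)\bw_i$. It then holds for all test functions by density.

In \eqref{eq:w2}, the functions $\int_D\varphi^m\nabx\zeta$ and $\bZZ^m$ are uniformly bounded and converge in $L^1(Q)$, hence in $L^2(Q)$. By \eqref{eq:Z}, $\divx\bZZ^m\rightharpoonup\divx\bZZ$ in $L^2(Q)$. Together with \eqref{eq:cv} and \eqref{eq:drag}, this handles the transport and drag terms. The other terms converge by \eqref{eq:cphi} and \eqref{eq:cflux}.

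By \eqref{eq:cv}, \eqref{eq:cV} and \eqref{eq:cth}, $E^m\to E$ strongly in $L^1(Q)$. This gives the energy equality \eqref{eq:w3}. The entropy inequality \eqref{eq:w4} follows from \eqref{eq:cv}, \eqref{eq:cth}, \eqref{eq:cflux} and \eqref{eq:cxi}.

It remains to prove \eqref{eq:w5}. Since $\Phi'$ and $\Phi''$ vanish for large arguments, every continuous function of $\theta^m$ that contains one of them as a factor converges boundedly a.e. The same is true of $\Phi(\theta^m)$ and of $\bAA^m$. The left-hand side of \eqref{eq:w5}, the initial term and the term containing $\bAA^m$ therefore converge. The viscous and conductive terms on the right are the squared $L^2$ norms of
\[ \sqrt{2\psi\Phi'(\theta^m)\theta^m}\,Y_1^m\qquad\mbox{and}\qquad\sqrt{-\psi\Phi''(\theta^m)}\,\theta^mY_2^m. \]
These sequences converge weakly in $L^2(Q)$, so both terms are lower semicontinuous. Lastly, $\psi\Phi'(\theta^m)P^m\varphi^m$ converges a.e.~on $Q\times D$, and by \eqref{eq:P} it is bounded below by $-C\varphi^m$, which converges in $L^1$. Fatou's lemma applies to it. This proves \eqref{eq:w5} and completes the proof of Theorem \ref{thm:1}. \hfill$\Box$

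\subsection{Further properties of weak solutions}\label{sec:4.6}

\noindent\textbf{Proof of Theorem \ref{thm:2}.} Part (i) follows from Lemma \ref{lem:1} and \eqref{eq:b1}.

(ii) In \eqref{eq:w5} take $\psi=\psi(t)$ and $\Phi\in\mathcal{R}$ with $\Phi'\geq1$ on $(0,k]$. By \eqref{eq:P}, $|\bDD(\bv)|^2$ and $\int_D\varphi|\nabq V|^2$ are integrable over $\{\theta\leq k\}$. So is $\Sigma$, because (A1) implies $|\nabq^2V|\leq C(1+|\nabq V|^2)$.

At a.e.~point of this set, $\bj/\sqrt\varphi$ and $\sqrt\varphi\,\nabq V$ lie in $L^2(D)$, hence so does $\nabq\varphi/\sqrt\varphi$. It follows that $\varphi\nabq V\in W^{1,1}(D)$. By Lemma \ref{lem:1}(ii) this field has zero trace, so $\int_D\nabq\varphi\cdot\nabq V=-\int_D\varphi\Delta_{\bq}V$. This identifies $\Sigma$ with the right-hand side of \eqref{eq:m2}.

Now choose $\Phi_\varepsilon\in\mathcal{R}$ with $\Phi_\varepsilon(0+)=0$ and $\Phi_\varepsilon'\uparrow1_{(0,k)}$. Discarding the nonnegative term that contains $\Phi_\varepsilon''$ and using dominated convergence, we obtain \eqref{eq:Tk}.

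(iii) The temperature inequality required in \cite{BMS} is \eqref{eq:Tk}. The energy inequality required there is the difference of \eqref{eq:w3} and \eqref{eq:totent}, once we note that $\int_{\Omega\times D}\varphi$ is constant by \eqref{eq:w2}. Step 6 gives $\theta^{\beta/2}\in L^2(0,T;W^{1,2})$ and $\theta\in L^{\beta+2/3}(Q)$. By \eqref{eq:b1} and Korn's inequality, $\nabx\bv$ and $\bSS$ lie in $L^p(Q)$ with $p=2-6/(5+3\beta)$. Interpolation gives $\bv\in L^{5p/3}(Q)$, where $5p/3>2$. The required regularity of the time derivatives is then read off from the equations, and the classes of test functions are enlarged by density.

(iv) The statements on $\bv$ and $\theta$ follow from \eqref{eq:leray}, since $\lambda$ may be arbitrarily close to $1$. Also $|P|\leq C(|\nabq V|^2+\theta^\gamma)$, so $\Sigma\in L^1(Q)$. We have
\[ 2\kappa(\theta)|\nabx\theta|\leq\kappa(\theta)\theta^{\lambda-2}|\nabx\theta|^2+C\theta^{\beta+2-\lambda}, \]
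and the right-hand side is integrable because $\lambda>2/3$. Finally $\bv\theta\in L^1(Q)$, as both factors lie in $L^2(Q)$. We may therefore let $k\to\infty$ in \eqref{eq:Tk}. \hfill$\Box$

\begin{remark}\label{rem:1}
For Warner's potential the restriction $k<\theta_*=Hb/2$ in Theorem \ref{thm:2}(ii) is sharp. The rest state $\bv=\boldsymbol{0}$, $\theta=\mathrm{const}$, $\varphi=c\,\ee^{-V/\theta-W}$ is a weak solution with $\bff=\boldsymbol{0}$. Near $\partial D$, $\varphi|\nabq V|^2$ behaves like $\mathrm{dist}(\bq,\partial D)^{Hb/(2\theta)-2}$, which is not integrable when $\theta\geq Hb/2$. The bound on this quantity used in \cite{BMS} thus fails for Warner's potential, and at such temperatures the thermal information is carried by \eqref{eq:w3} and \eqref{eq:w4}.
\end{remark}

\begin{remark}\label{rem:2}
For $d=3$ and $\beta\leq1/2$ the bound \eqref{eq:basic} does not control the convective term. Suppose that $\boldsymbol{0}\in\Omega$. Take a nonzero $\bu\in C^\infty_{c,\mathrm{div}}(\mathbb{R}^3)$ with $u_3=0$, and a nonnegative $\chi\in C^\infty_c(\mathbb{R}^3)$ equal to $1$ on the support of $\bu$. For small $\rho>0$ let
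\[ \bv_\rho:=\rho^{-3/2}\bu(\bx/\rho),\qquad\theta_\rho:=1+\rho^{-2}\chi(\bx/\rho)^4, \]
and fix $\varphi=\varphi(\bq)$ with $\sqrt\varphi\in C^\infty_c(D)$. Then \eqref{eq:basic} holds uniformly in $\rho$, because $\theta_\rho^{-3/2}|\nabx\theta_\rho|^2\leq16\rho^{-3}|\nabla\chi|^2(\bx/\rho)$ and $|\nabx\bv_\rho|^2/\theta_\rho\leq\rho^{-3}|\nabla\bu|^2(\bx/\rho)$. Yet $\bv_\rho\rightharpoonup\boldsymbol{0}$, while $\bv_\rho\otimes\bv_\rho$ converges to a Dirac mass times a matrix that is not a multiple of $\bII$. These triples are not solutions, so the example shows only that a further estimate would be needed, such as the one that Step 7 provides under \emph{(A4)}.
\end{remark}

\section{Conclusions}\label{sec:5}

We have constructed global-in-time large-data weak solutions to the nonisothermal kinetic model of \cite{DMPS,BMS}, and shown that they form a sequentially stable class. They satisfy the balance of total energy exactly and the second law of thermodynamics locally. The result includes the classical FENE potential. In two dimensions it covers every exponent $\beta\geq0$, and so includes constant heat conductivity. In three dimensions it covers $\beta>1/2$ for all admissible springs, and each $\beta>1/3$ for sufficiently steep ones. The remaining three-dimensional cases, notably FENE springs with $0\leq\beta\leq1/2$, are not settled by our argument.

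\end{document}
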